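\documentclass[leqno, letterpaper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Sharp Threshold for Polluted Modified Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run modified bootstrap percolation on the square lattice from a density $p$ of occupied sites, among a density $q$ of closed sites that can never be occupied. We prove that the final density of occupied sites has a sharp threshold. There is a constant $\lambda_c\in(0,\infty)$ such that, for $q=\lambda p^2/\log p^{-1}$ and $p\to0$, this density tends to $1$ if $\lambda<\lambda_c$ and to $0$ if $\lambda>\lambda_c$. The constant is the critical point of an explicit two-level oriented percolation model in the continuum. In particular, the $\log\log$ factor in a theorem of Gravner, Holroyd, Lee and Sivakoff can be removed, which answers their question. We also find the rates of convergence: the final density is $(1+o(1))p$ above the threshold and $1-(\log p^{-1})^{-4+o(1)}$ below it.
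\end{abstract}

\section{Introduction}

Polluted bootstrap percolation describes growth from rare seeds among rare permanent obstacles. Independently of the others, a site of $\bZ^2$ starts out \emph{occupied} with probability $p$, \emph{closed} with probability $q$, and \emph{open} otherwise. The only possible change is from open to occupied. Under the \emph{standard} rule it takes place as soon as two of the four neighbors of the site are occupied. Under the \emph{modified} rule, which is our subject, one of these two has to be a horizontal neighbor and the other a vertical one. We write $\phi(p,q)$ for the probability that the modified rule eventually occupies the origin.

The theory without closed sites goes back to \cite{CLR}. In that case the whole lattice fills for every $p>0$ \cite{vE}, and the scale on which it does so is known with great accuracy \cite{AL,Hol}. The two rules share the leading term of this scale, but not the second one \cite{Har}.

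Closed sites were introduced by Gravner and McDonald \cite{GM}. They proved that, under the standard rule, the final density drops from near $1$ to near $0$ when $q$ is of order $p^2$. Higher dimensions are studied in \cite{GH,GHS,DYZ}, and a related two-stage process in \cite{FGS}. The modified rule is easier to stop. Gravner, Holroyd, Lee and Sivakoff \cite{GHLS} showed that, for a large constant $C$ and $p\to0$,
\begin{equation}\label{eq:GHLS}
\phi(p,q)\to
\begin{cases}
0&\text{if } q\ge Cp^2/\log p^{-1},\\
1&\text{if } q\le p^2/\bigl(\log p^{-1}\,(\log\log p^{-1})^4\bigr),
\end{cases}
\end{equation}
and asked whether the power of $\log\log p^{-1}$ is needed. To our knowledge, these are the best bounds in the literature.

We close the gap in \eqref{eq:GHLS} up to a factor $1+o(1)$. The critical constant $\lambda_c$ is defined in \eqref{eq:lc} below as the threshold of a continuum percolation model, and it satisfies $0.3\le\lambda_c\le3.6$.

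\begin{theorem}\label{thm:ub}
Fix $\lambda>\lambda_c$. If $q\ge\lambda p^2/\log p^{-1}$, then $\phi(p,q)\to0$ as $p\to0$. More precisely,
\[
\phi(p,q)=p+O\bigl(p^2\log^2p^{-1}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lb}
Fix $0<\lambda<\lambda_c$. If $q\le\lambda p^2/\log p^{-1}$, then $\phi(p,q)\to1$ as $p\to0$. More precisely,
\[
1-\phi(p,q)\le(\log p^{-1})^{-4+o(1)}.
\]
If $q=\lambda p^2/\log p^{-1}$, then also $1-\phi(p,q)\ge c(\log p^{-1})^{-4}$ for some $c=c(\lambda)>0$ and all small $p$.
\end{theorem}

We do not have a closed formula for $\lambda_c$, and we do not treat the case $\lambda=\lambda_c$.

Here is the picture behind the definition of $\lambda_c$; see Figure~\ref{fig:barrier}. As was discovered in \cite{GHLS}, a convex corner of a barrier can be held by a \emph{chimney}, a segment of length about $1/p$ that contains no occupied site and ends at a closed site. Consecutive vertical chimneys can be joined by unoccupied horizontal segments of length up to $p^{-1}\log p^{-1}$. The resulting chains form the first level of our limit model. The barriers of \cite{GHLS} can be built from such chains alone, but at $\lambda_c$ the chains turn out to be strictly subcritical (Lemma~\ref{lemma:sticks}). The threshold is determined by barriers that alternate between chains of vertical and of horizontal chimneys. Every second change of type needs a \emph{junction} of two closed sites at distance about $1/p$. Only a vanishing fraction of the closed sites belong to junctions, yet a square of side $p^{-1}\log p^{-1}$ contains order one of them. The junctions, with their chains attached, form the second level.

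\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!10] (0.2,-3)--(0.2,-1.8)--(0.7,-1.8)--(0.7,0)--(1.4,0)--(1.4,0.6)--(4,0.6)--(4,1)--(6.5,1)--(6.5,0.5)--(9,0.5)--(9,2)--(10,2)--(10,-3)--cycle;
\draw[thick] (0.2,-3)--(0.2,-1.8)--(0.7,-1.8)--(0.7,0)--(1.4,0)--(1.4,0.6)--(4,0.6)--(4,1)--(6.5,1)--(6.5,0.5)--(9,0.5)--(9,2);
\draw[thick] (-0.5,-1.8)--(0.2,-1.8) (-0.1,0)--(0.7,0) (1.4,0.6)--(1.4,1.3) (4,1)--(4,1.6) (6.5,1)--(6.5,1.5);
\foreach \x/\y in {-0.5/-1.8,-0.1/0,1.4/1.3,4/1.6,6.5/1.5} \node[red] at (\x,\y) {$\boldsymbol\times$};
\node[left] at (-0.2,0) {$v$};
\node[above] at (1.4,1.4) {$w$};
\node[below right] at (1.4,0) {$z$};
\end{tikzpicture}
\caption{A barrier that keeps occupation out of the shaded region. Crosses are closed sites. A chain of horizontal chimneys meets a chain of vertical chimneys at the junction $(v,w)$, whose corner is $z$.}
\label{fig:barrier}
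\end{figure}

Section~\ref{sec:limit} defines the limit model and shows that its transition is sharp, and Section~\ref{sec:coupling} couples it to the lattice. Sections~\ref{sec:ub} and~\ref{sec:lb} then prove Theorems~\ref{thm:ub} and~\ref{thm:lb}.

\section{Locating the critical constant}\label{sec:limit}

Distances are measured in the $\ell^\infty$ norm, and $Q_r=[-r,r]^2$. A quantity decays \emph{rapidly} if it decays faster than every power of the relevant parameter. Positive constants $c,C$ may change from line to line. For Poisson processes we use the Mecke and Margulis--Russo formulas and the Harris and Poincar\'e inequalities, all of which can be found in \cite{LP}.

The \emph{sticks} of intensity $\lambda$ are the segments $\{x\}\times[y-\ell,y]$, where the triples $(x,y,\ell)$ form a Poisson process on $\bR^2\times(0,\infty)$ of intensity $\lambda e^{-\ell}\,dx\,dy\,d\ell$. The point $(x,y)$ is the \emph{top} of the stick. A \emph{chain} is a finite sequence of vertical segments in which each segment has a height in common with the previous one, and lies to the right of it by an amount in $(0,1)$, called the \emph{step}. The \emph{cluster} of a vertical segment $I$ is the union of all chains that begin with $I$ and continue with sticks. The \emph{reach} $\rho(I)\in[1,\infty]$ is $1$ plus the width of the cluster.

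Let $\xi,\xi'$ be exponential variables of mean $1$, independent of each other and of the sticks, and put
\[
a^-=\rho(\{0\}\times[0,\xi]),\qquad a^+=\rho(\{0\}\times[-\xi',\xi]).
\]
Let $(b^-,b^+)$ be an independent copy of $(a^-,a^+)$. The process $\cH(t,\lambda)$ is a Poisson process of \emph{corners} $z\in\bR^2$ of intensity $t$, with independent marks distributed as $(a^-,a^+,b^-,b^+)$. Each corner carries two \emph{hooks},
\[
(z,a^+,b^-)\qquad\text{and}\qquad(z,a^-,b^+).
\]
We picture a hook $(z,a,b)$ as a leg of length $a$ running east from $z$ and a leg of length $b$ running south. The hook $(z',a',b')$ \emph{follows} $(z,a,b)$ if
\begin{equation}\label{eq:follow}
0<z_1'-z_1<a\qquad\text{and}\qquad0<z_2'-z_2<b'.
\end{equation}
A \emph{path} is a sequence of hooks, each following the previous one. Its \emph{staircase} is the curve that goes from each corner to the next, first east and then north. The process \emph{percolates} if it has an infinite path with positive probability, and hence, by ergodicity, almost surely. This property is increasing in $t$ and $\lambda$. We define
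\begin{equation}\label{eq:lc}
\cH_\lambda=\cH(\lambda^2,\lambda),\qquad\lambda_c=\inf\{\lambda>0:\cH_\lambda\text{ percolates}\}.
\end{equation}
The reflection $\sigma(x,y)=(-y,-x)$ exchanges the two legs, preserves the law of $\cH(t,\lambda)$, and reverses paths.

We will use the following form of the contour argument for oriented percolation; cf.\ \cite{Dur}.
\begin{itemize}
\item[(OP)] For every $D$ there is an $\eta>0$ with this property. Suppose that each site of $\bZ^2$ is good with probability at least $1-\eta$, with range of dependence $D$. Then, for all $i,j\ge1$ with $1/2\le i/j\le2$, there is with probability at least $0.99$ an up-right path of good sites from $(0,0)$ to $(i,j)$.
\end{itemize}
Indeed, suppose that $(0,0)$ is good and there is no such path. The boundary of the set of reachable sites then contains a dual path across $[0,i]\times[0,j]$, from the left or top side to the bottom or right side. Each of its steps east or south has a bad site on its left, and by the condition on $i/j$ at least a third of its steps are of this kind. There are $O(k3^k)$ such dual paths of length $k$, so a union bound gives (OP). It follows that there is also an infinite up-right path of good sites with positive probability.

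\begin{lemma}\label{lemma:bounds}
We have $0.3\le\lambda_c\le3.6$.
\end{lemma}

\begin{proof}
Divide the plane into cells of side $1/3$. All marks are at least $1$, so a hook in cell $(i+1,j+2)$ or $(i+2,j+1)$ follows any hook in cell $(i,j)$. For $\lambda=3.6$ a cell contains a corner with probability $1-e^{-1.44}>3/4$. The critical probability of oriented site percolation on $\bZ^2$ is at most $3/4$ \cite{Lig}, so $\lambda_c\le3.6$.

A stick of length $\ell'$ can succeed a segment of length $\ell$ in a chain when its top lies in a region of area $\ell+\ell'$. The expected number of chains from a segment of length $\ell$, the trivial one included, is therefore the least nonnegative solution of
\[
g(\ell)=1+\lambda\int_0^\infty(\ell+\ell')g(\ell')e^{-\ell'}\,d\ell'.
\]
For $\lambda=0.3$, one solution is $(0.7+0.3\ell)/0.31$. The width of a cluster is at most the sum of the last steps of its nontrivial chains, and these steps average $1/2$. Hence $\bE a^+\le1+\frac12(1.3/0.31-1)<2.6$. The expected number of corner sequences of paths with $k$ steps that start in a unit square is at most $\lambda^2(\lambda^2\,\bE a^+\,\bE b^+)^k$, which tends to $0$.
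\end{proof}

Next we show that the hooks percolate strictly before the sticks do. The recursion in the last step of the proof is that of Gou\'er\'e \cite{Gou}.

\begin{lemma}\label{lemma:sticks}
There is a $\lambda_*>\lambda_c$ such that, for $\lambda\le\lambda_*$, the diameter of the cluster of $\{0\}\times[0,1]$ has a rapidly decaying tail. The same then holds for an initial segment whose length is independent of the sticks and has an exponential tail, and so for the marks $a^\pm,b^\pm$.
\end{lemma}

\begin{proof}
Let $\pi(n)$ be the probability that $\rho(\{0\}\times[0,1])>n$ when $\lambda=\lambda_c$.

\emph{Step 1: $\liminf_{n\to\infty}n\pi(n)=0$.} Suppose not. Then at $\lambda_c$ we have $\bP(b^->n)\ge c/n$ for all $n\ge1$, and so $\bE b^-=\infty$. Fix a large integer $N$, choose $h\ge1$ with $\lambda_c^2\,\bE\min(b^-,h)>N$, and put $n=8Nh$. Chains are finite, so in the usual monotone coupling $b^-$ is left-continuous at $\lambda_c$. Thus there is a $\lambda<\lambda_c$ at which
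\[
\lambda^2\,\bE\min(b^-,h)\ge N,\qquad\lambda^2\,\bP(b^->3n)\ge c/n,
\]
with $c$ independent of $N$. We show that $\cH_\lambda$ percolates, using only the hooks $(z,a^+,b^-)$.

Given a hook with corner $(x,y)$, the number of hooks that follow it and have a corner in $(x+\frac12,x+1)\times(y,y+h)$ is Poisson with mean at least $N/2$. A \emph{greedy step} moves to the leftmost of them, and reveals nothing further to the right. Let $S_{ij}=[iN,(i+1)N)\times[jn,(j+\frac12)n]$. Call $(i,j)$ good if $S_{ij}$ contains a corner with $b^->3n$, and $4N$ greedy steps can be made from the leftmost such corner $z^{ij}$. This has probability at least $1-e^{-cN/2}-4Ne^{-N/2}$, and depends only on the corners in $[iN,(i+5)N]\times[jn,(j+1)n]$.

The greedy staircase passes the abscissa $(i+2)N$ and stays between the heights $jn$ and $(j+1)n$. It is therefore crossed by the south legs at $z^{i+1,j+1}$ and $z^{i+1,j+2}$, if these corners exist, so both can be reached by paths from $z^{ij}$. For large $N$, (OP) gives an infinite path. This contradicts $\lambda<\lambda_c$.

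\emph{Step 2: a small crossing probability.} Let $\lambda\le4$, $n\ge1$, $M=600$ and $B_n=[-n,n]\times[-Mn,Mn]$. Let $f(n)$ be the probability that some chain of sticks of length at most $n$ has its first top in $B_n$ and its last top outside $B_{3n}$. We may stop the chain at its first top outside $B_{3n}$, so this event depends only on the sticks with tops in $B_{4n}$.

If that last top has height outside $[-3Mn,3Mn]$, then the lengths $\ell_0,\dots,\ell_k$ of the sticks add up to at least $2Mn$, while the steps add up to at most $5n$. We have $\ell+\ell'\le(1+\ell)(1+\ell')$ and $\int_0^\infty(1+\ell)^2e^{-\ell/2}d\ell=26$. So the expected number of such chains is at most
\[
\lambda|B_n|\,e^{-Mn}\sum_{k\ge0}\frac{(5\lambda n)^k}{k!}\,26^{k+1}\le Cn^2e^{-80n}.
\]
Otherwise the chain steps over the line $x=n$ at a height in $[-3Mn,3Mn]$ and continues beyond $x=3n$. Then one of $O(n)$ unit segments on this line has reach greater than $n$. Hence $f(n)\le Cn\pi(n)+o(1)$ at $\lambda_c$, and $\liminf f(n)=0$ there.

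\emph{Step 3: renormalization.} A chain of sticks of length at most $n$ from $B_{10n}$ to the complement of $B_{30n}$ has tops in both $B_{13n}\setminus B_{12n}$ and $B_{25n}\setminus B_{24n}$. Cover each of these shells by boundedly many translates of $B_n$ centered in it. The corresponding translates of $B_{4n}$ for different shells are disjoint, so
\[
f(10n)\le Cf(n)^2+Cn^2e^{-n}
\]
with an absolute constant $C$. Choose a large $n_0$ with $f(n_0)<1/(4C)$ at $\lambda_c$. By continuity, this inequality also holds at some $\lambda_*\in(\lambda_c,4]$. There, induction gives $2Cf(10^kn_0)\le2^{-2^k}$. Finally, the cluster of $\{0\}\times[0,1]$ leaves $B_{4n}$ with probability at most $f(n)+O(n^2e^{-n})$, where the last term accounts for sticks longer than $n$ that meet $B_{4n}$. This proves the first assertion. The second follows by cutting the initial segment into unit pieces.
\end{proof}

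Let $E_n$ be the event that some path of hooks has its first corner in $Q_n$ and its last corner outside $Q_{2n}$. For $s>\kappa>0$, consider the \emph{tent}
\[
\tau(x)=sx-\kappa|x|.
\]
Let $T_n=T_n(s,\kappa)$ be the event that some path has first and last corners with abscissae in $[-3n,-2n]$ and $[2n,3n]$, and its staircase is within vertical distance $\kappa n/20$ of the graph of $\tau$.

Concavity of the tent is important. When two staircases cross, one can switch from the horizontal one to the vertical one, but in general not conversely, so paths can only be glued along their upper envelope. Given $s$ and $\kappa$, fix $\gamma\le\min(\kappa/2,s/10)$ such that $s/\gamma$ is a positive integer. Call a sequence of points $\zeta^0,\zeta^1,\dots$ \emph{admissible} if each increment is $(n,(s+\gamma)n)$ or $(n,(s-\gamma)n)$. If $\tau_i$ is the translate of $\tau$ with apex $\zeta^i$, then
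\begin{equation}\label{eq:tents}
\tau_{i\pm1}(\zeta^i_1)\le\tau_i(\zeta_1^i)-\kappa n/2.
\end{equation}

\begin{lemma}\label{lemma:tent}
Let $\lambda\le\lambda_*$ and $t<t'$, and suppose that $\limsup_n\bP(E_n)=1$ in $\cH(t,\lambda)$. Then there are $s>\kappa>0$ such that $\limsup_n\bP(T_n)=1$ in $\cH(t',\lambda)$. Moreover, $\cH(t',\lambda)$ percolates.
\end{lemma}

\begin{proof}
We first find nearly straight paths in $\cH(t,\lambda)$. Say that a curve \emph{$\theta$-follows} a line segment $S$ of length $|S|>0$ if it has a subcurve at Hausdorff distance less than $\theta|S|$ from $S$. Consider the curves $[0,1]\to\bR^2$ that start in $Q_1$, are nondecreasing in both coordinates, and have unit $\ell^1$ speed. They form a compact set in the uniform norm. Each of them has a point of differentiability, and so $\theta$-follows some segment with direction in $[0,\infty)^2$. Following a given segment is an open condition, so for fixed $\theta$ finitely many segments $S_1,\dots,S_k$ suffice.

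On $E_n$, some staircase therefore $\theta$-follows one of $nS_1,\dots,nS_k$. These $k$ events are increasing, so by the Harris inequality one of them has probability at least $1-(1-\bP(E_n))^{1/k}$. Along a subsequence of $n$ on which $\bP(E_n)\to1$, the same segment is selected. Let $\omega$ be a limit point, as $\theta\to0$, of the unit direction of this segment. By translation invariance, for every $\theta>0$,
\begin{equation}\label{eq:straight}
\limsup_{r\to\infty}\bP\bigl(\text{some staircase $\theta$-follows }[-r\omega,r\omega]\bigr)=1.
\end{equation}

We claim that $\omega$ is not horizontal. If it is, then on the event in \eqref{eq:straight} a staircase crosses $[-r/2,r/2]\times[-2\theta r,2\theta r]$ lengthwise. With probability $1-o(1)$, no leg longer than $r/2$ meets this rectangle. Then the rectangle contains an increasing sequence of corners with $\sum a^+\ge r/2$. As in \cite{Mar}, bound this sum by $\sum_{j\ge0}N_j$, where $N_j$ is the length of a longest increasing sequence of corners in the rectangle with $a^+>j$. With $\nu_j=4t\theta r^2\bP(a^+>j)$ we have $\bP(N_j\ge k)\le\nu_j^k/k!^2$, whence $\bE N_j\le C\sqrt{\nu_j}$. By Lemma~\ref{lemma:sticks} and Markov's inequality, the probability in \eqref{eq:straight} is at most $C\sqrt\theta+o(1)$, a contradiction for small $\theta$. By the symmetry $\sigma$, $\omega$ is not vertical either. So it has a slope $s_0\in(0,\infty)$.

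We now bend the path. Multiply the abscissa of every corner in the left half-plane by $t/t'$, and keep the marks. This preserves \eqref{eq:follow}. The resulting Poisson process has intensity at most $t'$, so it can be realized as a subset of $\cH(t',\lambda)$. The line $y=s_0x$ becomes the tent with $s-\kappa=s_0$ and $s+\kappa=s_0t'/t$. The subcurve in \eqref{eq:straight} has horizontal pieces of length $O(\theta r)$, since it stays near a line of positive slope. For small $\theta$ its image therefore yields $T_n$, with $n=tr/(4t')$. This proves the first assertion.

On the lattice generated by the two admissible increments, the translates of $T_n$ have a range of dependence that does not depend on $n$. By (OP), for a suitable $n$ there is with positive probability an infinite admissible sequence at each point of which the translate of $T_n$ occurs. View the $i$th staircase as a right-continuous step function $\psi_i$. By \eqref{eq:tents}, $\psi_i>\psi_{i+1}$ at $\zeta_1^i$ and $\psi_i<\psi_{i+1}$ at $\zeta_1^{i+1}$. At the first abscissa in between where $\psi_{i+1}>\psi_i$, path $i+1$ has a corner. Its hook follows the last hook of path $i$ to the left of it. Switching paths at these places gives an infinite path.
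\end{proof}

For the opposite case we use the OSSS inequality \cite{OSSS}, in the form and with the type of exploration found in \cite{DRT}. Let $A$ be an event that depends on finitely many independent random elements, and suppose that a randomized algorithm determines $A$ while revealing each element with probability at most $\Delta$. Then
\[
\bP(A)(1-\bP(A))\le\Delta\sum_i\mathrm{Inf}_i,
\]
where $\mathrm{Inf}_i$ is the probability that resampling the $i$th element changes the indicator of $A$.

\begin{lemma}\label{lemma:decay}
Let $\lambda\le\lambda_*$ and $t<t'$. If $\limsup_n\bP(E_n)<1$ in $\cH(t',\lambda)$, then $\bP(E_n)$ decays rapidly in $\cH(t,\lambda)$.
\end{lemma}

\begin{proof}
Let $n$ be large and $r=\sqrt n$. Delete all corners that have a mark greater than $r$. By Lemma~\ref{lemma:sticks}, this changes $\bP(E_n)$ by a rapidly decaying amount. Let $F(y)$ be the probability of $E_n$ after the deletion, at intensity $y\le t'$.

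For $k\ge r$, the event $E_k$ now depends only on the corners in $Q_{2k+r}\setminus Q_{k-r}$, and has probability at most $1-c$. For $k=4r,16r,64r,\dots$ these events are independent. Using also $\sigma$, we find an $\alpha\in(0,1)$ such that, for $d\ge r$,
\begin{equation}\label{eq:arm}
\bP(\text{some path has one end in $Q_{3r}$ and the other outside $Q_d$})\le C(r/d)^\alpha.
\end{equation}

Cover $Q_{3n}$ by disjoint cells of side $r$. Choose $h$ uniformly in $[n,2n]$, and reveal all cells within distance $r$ of $\partial Q_h$. Then keep revealing all cells within distance $r$ of a corner that is known to be joined by a path, in either direction, to a corner within distance $r$ of $\partial Q_h$. This determines $E_n$. Averaging \eqref{eq:arm} over $h$ shows that each cell is revealed with probability at most $Cn^{-\alpha/2}$.

By the Poincar\'e inequality in each cell and the Margulis--Russo formula, $\sum_i\mathrm{Inf}_i\le2yF'(y)$. Since $1-F(y)\ge c$, the OSSS inequality gives $yF'(y)\ge cn^{\alpha/2}F(y)$. Integrating, we get $F(t)\le(t/t')^{cn^{\alpha/2}}$.
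\end{proof}

\begin{lemma}\label{lemma:sharp}
If $\lambda<\lambda_c$, then $\bP(E_n)$ decays rapidly in $\cH_\lambda$. If $\lambda_c<\lambda\le\lambda_*$, then $\limsup_n\bP(T_n(s,\kappa))=1$ in $\cH_\lambda$ for some $s>\kappa>0$.
\end{lemma}

\begin{proof}
In the first case take $\lambda^2<t<t'<\lambda_c^2$. Then $\cH(t',\lambda)$ does not percolate, so by Lemma~\ref{lemma:tent} we have $\limsup\bP(E_n)<1$ in $\cH(t,\lambda)$, and Lemma~\ref{lemma:decay} applies. In the second case take $\lambda_c^2<t<\lambda^2$. Then $\cH(t,\lambda)$ almost surely has an infinite path, so $\bP(E_n)\to1$ there, and Lemma~\ref{lemma:tent} applies.
\end{proof}

\section{Passing to the limit}\label{sec:coupling}

Fix $0<\lambda<\lambda_*$ and $0<\beta\le1/100$, let $p$ be small, and put
\[
L=\log p^{-1},\qquad\eps=-\frac{\log(1-p)}L,\qquad K=L^\beta,\qquad\delta=L^{-1/2},\qquad m=\lceil L\rceil.
\]
From now on the lattice is rescaled to $\eps\bZ^2$, and the density of closed sites is
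\[
q_\lambda=(1-p)\bigl(1-e^{-\lambda L\eps^2}\bigr)=(1+o(1))\lambda p^2/L.
\]
Since $\phi$ is decreasing in $q$, it suffices to prove both theorems for $q=q_\lambda$, with $\lambda\in(\lambda_c,\lambda_*)$ and $\lambda\in(0,\lambda_c)$ respectively. Monotonicity of events refers to the order closed $<$ open $<$ occupied.

A set of sites is \emph{free} if none of them is initially occupied. For $j$ sites this has probability $e^{-Lj\eps}$. The four \emph{arms} of a closed site are the maximal free lattice segments that start at it and run north, east, south and west.

Let $\Pi$ be a Poisson process on $\bR^2$ of intensity $\lambda L$. Give each of its points four arms, whose lengths are independent exponential variables of mean $1/L$. When the plane is stretched vertically by the factor $L$, the south arms become sticks of intensity $\lambda$. Chains and reaches are not affected by this stretching.

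A \emph{junction} is a pair $(v,w)$ of distinct points of $\Pi$ such that the east arm of $v$ crosses the south arm of $w$. Its \emph{corner} is the crossing point $z$. Its mark $a^+$ is the reach, among south arms, of the south arm of $w$. Its mark $a^-$ is the reach of the part of that arm above $z$. The marks $b^\pm$ are defined in the same way after the reflection $\sigma$, so they come from chains of east arms that run south from $v$. The \emph{windows} of the junction are
\[
W(z)=z+(0,K]\times[-K/L,K/L],\qquad W'(z)=z+[-K/L,K/L]\times[-K,0).
\]
A \emph{loose chain} is defined like a chain, but with steps in $(0,1+5\delta)$. Consider the following conditions.

\begin{itemize}
\item[(G1)] Rounding to the nearest site is a bijection from $\Pi\cap Q_{2K}$ to the closed sites in $Q_{2K}$, and the lengths of corresponding arms differ by at most $\eps$. The abscissae of these points and of the tips of their horizontal arms differ pairwise by more than $10m\eps$. So do the heights of these points and of the tips of their vertical arms.
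\item[(G2)] Every free lattice segment in $Q_{2K}$ has length less than $1+\delta$.
\item[(G3)] Every rectangle in $Q_{2K}$ of width at most $1-\delta$ and height $\delta/L$ has a free row, and likewise with the axes exchanged.
\item[(G4)] Every loose chain of south arms that starts from a point of $\Pi\cap Q_{2K}$ has width at most $\sqrt K$ and height at most $\sqrt K/L$. The same holds after any symmetry of the square. In particular, the arms of these points have length at most $\sqrt K/L$.
\item[(G5)] If $(v,w)$ is a junction with corner $z\in Q_K$, and $u=w$ or $u\in\Pi\cap W(z)$, then no point of $\Pi\setminus\{u,v,w\}$ is within distance $K/L$ of $u$.
\item[(G6)] Let $(v,w)$ be a junction with corner $z\in Q_K$. Among the points of $\Pi\cap W(z)$ and the corners of junctions in $Q_K$, no two have a horizontal distance within $5\delta$ of $0$ or of $1$. The heights of $z$ and of the ends of the south arms of $w$ and of the points of $\Pi\cap W(z)$ differ pairwise by more than $5\delta/L$. The same holds after the reflection $\sigma$.
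\item[(G7)] The marked corners of junctions in $Q_K$ are exactly the marked corners of $\cH_\lambda$ in $Q_K$.
\end{itemize}

Under (G1), no two closed sites in $Q_{2K}$ share a row or a column. Also, comparisons between coordinates of points and tips have the same outcome on the lattice as in $\Pi$. We therefore identify closed sites with points of $\Pi$.

\begin{lemma}\label{lemma:coupling}
The initial configuration, $\Pi$ and $\cH_\lambda$ can be coupled so that \textup{(G1)--(G7)} hold with probability $1-O(L^{-1/3})$. The probability that one of \textup{(G1)--(G4)} fails decays rapidly in $L$.
\end{lemma}

\begin{proof}
Choose the occupied sites independently of the positions of the points of $\Pi$. Close each remaining site that is the nearest site to some point of $\Pi$. This gives the correct law. The number of points in $Q_{2K}$ is Poisson with mean $O(K^2L)$. So, except with probability $p^{1-o(1)}$, they round to unoccupied sites in distinct rows and columns, and no point is within $\eps$ of $\partial Q_{2K}$. The axis-parallel rays from two of these sites share only two sites. Replacing the states of the shared sites by independent copies, one for each ray, changes nothing except with probability $p^{1-o(1)}$. It makes the lattice arm lengths independent, each with the law of an exponential variable of mean $1/L$ rounded down to a multiple of $\eps$. We couple them to the arms of $\Pi$ accordingly. The separation required in (G1) also fails with probability at most $p^{1-o(1)}$.

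A segment that violates (G2) contains one of $O(K^2/(\eps\delta))$ fixed segments of length $1+\delta/2$. So (G2) fails with probability $O(K^2L^{3/2}e^{-\sqrt L/2})$. A rectangle in (G3) has at least $\delta/(2p)$ rows, each free with probability at least $p^{1-\delta}/2$. So (G3) fails with probability at most $p^{-5}\exp(-\delta e^{\sqrt L}/4)$. After a change of scale, loose chains are chains of sticks of intensity $\lambda(1+5\delta)\le\lambda_*$. So (G4) follows from Lemma~\ref{lemma:sticks} and the Mecke formula.

The corner of a junction cuts each of the two crossing arms into two pieces. Write the lengths of the four pieces as $\xi_1/L,\dots,\xi_4/L$. In these coordinates the intensity measure of junctions is
\begin{equation}\label{eq:intensity}
\lambda^2\,dz\,\prod_{i=1}^4e^{-\xi_i}\,d\xi_i.
\end{equation}
A window contains $2\lambda K^2$ points on average, and a square of side $2K/L$ contains $4\lambda K^2/L$. By the Mecke formula, (G5) fails with probability $O(K^6/L)$.

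For (G6) and (G7) we compare $\Pi$ with an \emph{ideal system}. This consists of a Poisson process of junctions with intensity \eqref{eq:intensity} and corners in $Q_K$, in which every window is filled with its own independent copy of $\Pi$. We claim that the junctions of $\Pi$ with corners in $Q_K$, together with the contents of their windows, are within total variation distance $O(K^6/L)$ of the ideal system.

We may work with $\Pi_0=\Pi\cap Q_{2K}$, because a junction with corner in $Q_K$ and a point outside $Q_{2K}$ exists with probability $O(K^2e^{-KL})$. Let $\Xi$ be the set of junctions of $\Pi_0$, and let $\nu$ be its intensity measure, which has total mass $O(K^2)$. Let $D$ be the event that these junctions are disjoint pairs. Independently of each other, let $\Xi'$ be a Poisson process with intensity $\nu$, and let $\Pi'$ have the law of $\Pi_0$ conditioned to have no junction. By the Harris inequality, $\Pi'$ is stochastically dominated by $\Pi_0$. Let $D'$ be the event that the points of $\Xi'$ and $\Pi'$ together form no junctions other than those of $\Xi'$. For a nonnegative function $G$, the multivariate Mecke formula gives
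\begin{align*}
\bE\bigl[G(\Xi,\Pi_0\setminus\Xi);D\bigr]
&=\sum_{k\ge0}\frac1{k!}\int\bE\bigl[G(J,\Pi_0);\ \text{the junctions of $J\cup\Pi_0$ are $J_1,\dots,J_k$}\bigr]\,\nu^k(dJ)\\
&=Z\,\bE\bigl[G(\Xi',\Pi');D'\bigr],
\end{align*}
where $Z$ does not depend on $G$. So the law of $(\Xi,\Pi_0\setminus\Xi)$ given $D$ equals the law of $(\Xi',\Pi')$ given $D'$. A point whose arms have total length $\ell$ forms a junction with at most $\lambda\ell$ points of $\Pi$ on average, and $\ell$ has mean $O(1/L)$ for the points of a junction. A first moment bound therefore shows that $D$ and $D'$ fail with probability $O(K^2/L)$. Thus we may replace $(\Xi,\Pi_0\setminus\Xi)$ by $(\Xi',\Pi')$.

Let $\cW$ be the union of the windows of those junctions in $\Xi'$ whose corners are in $Q_K$. Its expected area is $O(K^4/L)$, and it contains a point of a junction in $\Xi'$ with probability $O(K^4/L)$. Given $\Xi'$ and $\Pi'\setminus\cW$, the process $\Pi'\cap\cW$ is a Poisson process conditioned to create no junction. By the domination above, an unconditioned process would create one with average probability at most $2\lambda^2\,\bE|\cW|=O(K^4/L)$. So the conditioning may be dropped. Finally, the pairwise intersections of the windows have expected total area $O(K^6/L^2)$. They contain a point with probability $O(K^6/L)$, whether the windows are filled by one process or by independent ones. This proves the claim.

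In the ideal system, (G6) concerns $O(K^6)$ pairs on average, and a first moment bound shows that it fails with probability $O(K^6\delta)=O(L^{-1/3})$. Extend the copy of $\Pi$ in each window to the whole plane, and compute the marks from these copies. By \eqref{eq:intensity}, the result is exactly $\cH_\lambda$ restricted to $Q_K$. Except with rapidly decaying probability, the clusters that determine the marks use no points outside their windows, apart from the initial one. This follows from Lemma~\ref{lemma:sticks} for the ideal system and from (G4) for $\Pi$. So the claim gives (G6) and (G7).
\end{proof}

\section{Enclosing the origin}\label{sec:ub}

Call a site \emph{sheltered} if it is the midpoint of a free horizontal or vertical segment of $2m+1$ sites. A set of sites $U$ is \emph{protected at} $x\in U$ if at least one of the following holds:
\begin{itemize}
\item[(P1)] $x$ is closed;
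\item[(P2)] two opposite neighbors of $x$ are sheltered and belong to $U$;
\item[(P3)] all four neighbors of $x$ belong to $U$.
\end{itemize}
This property survives when $U$ is enlarged. We call $U$ \emph{protected} if it is protected at all its sites.

The next lemma plays the role of the blocking lemmas in \cite{GHS,GHLS}, and uses the rectangle argument of \cite{AL}. Call a lattice rectangle \emph{seeded} if each of its rows and columns contains an initially occupied site. Call it a \emph{nucleus} if, in addition, its longer side has more than $m$ and at most $2m$ sites. A given site belongs to a nucleus with probability at most
\begin{equation}\label{eq:nucleus}
(2m)^4(2mp)^m=e^{-(1+o(1))L^2}.
\end{equation}

\begin{lemma}\label{lemma:protected}
Let $U$ be a finite protected set that meets no nucleus. Then every eventually occupied site of $U$ has an initially occupied site within $m$ lattice steps in its row, and one within $m$ lattice steps in its column.
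\end{lemma}

\begin{proof}
Start with the initially occupied sites of $U$, viewed as $1\times1$ rectangles. Whenever two rectangles overlap or touch, possibly diagonally, replace them by the smallest rectangle containing both. All rectangles remain seeded, and the largest side length at most doubles at each step. As $U$ meets no nucleus, no side ever exceeds $m$ sites. Let $S$ be the union of the final rectangles. Every site of $S$ has the stated property, and so is not sheltered. A site with both a horizontal and a vertical neighbor in $S$ is itself in $S$, since these neighbors lie in the same rectangle.

We show by induction on time that the occupied sites of $U$ lie in $S$. Suppose that $x\in U$ becomes occupied. Then (P1) fails at $x$. So does (P2), because by induction no sheltered site of $U$ is yet occupied. Hence (P3) holds, the occupied neighbors of $x$ are in $S$, and $x\in S$.
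\end{proof}

For the rest of this section, let $\lambda_c<\lambda<\lambda_*$, and take $s$ and $\kappa$ from Lemma~\ref{lemma:sharp}. Let $A_n$ be the event that there is a set of sites $U$ which, within the strip $|x|\le3n/2$,
\begin{itemize}
\item is protected at each of its sites, and
\item contains every site $(x,y)$ with $y\le\tau(x)-\kappa n/10$, and no site with $y\ge\tau(x)+\kappa n/10$.
\end{itemize}
This event is decreasing. We may add to $U$ all sites outside the strip, so $A_n$ depends only on the sites within distance $1$ of the set $\{|x|\le3n/2,\ |y-\tau(x)|\le\kappa n/10\}$.

\begin{lemma}\label{lemma:barrier}
For fixed $n$, we have $\liminf_{p\to0}\bP(A_n)\ge\bP(T_n)$, where $T_n$ refers to $\cH_\lambda$.
\end{lemma}

\begin{proof}
Assume (G1)--(G7) and $T_n$, and take a path that witnesses $T_n$. Let $(z,a,b)$ and $(z',a',b')$ be consecutive hooks on it, coming from junctions $(v,w)$ and $(v',w')$. Since $0<z_1'-z_1<a$, there is a chain of south arms from $w$ to a point $u$ with $0<z_1'-u_1<1$; possibly $u=w$. If the hook at $z$ is $(z,a^-,b^+)$, then the first segment of this chain is only the part of the arm of $w$ above $z$.

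By (G4), the later points of the chain are in $W(z)$. By (G6), all steps, and also $z_1'-u_1$, lie in $(5\delta,1-5\delta)$. Moreover, each segment, and each overlap in height of consecutive segments, has length at least $5\delta/L$. So by (G3) we can join consecutive segments by horizontal lattice segments, called \emph{rungs}, and draw a last rung from the last segment to the abscissa $z_1'+\delta$. We can do so in such a way that each rung is at distance at least $\delta/L$ from the ends of the segments it joins, and remains free when prolonged by $\delta$ at both ends.

The reflected construction gives a chain of east arms from $v'$, joined by vertical rungs, with a last rung that reaches down to height $z_2-\delta$. As $K/L=o(\delta)$, the two last rungs cross. Moving along arms and rungs, we obtain a lattice path from $z$ to $z'$. It runs east along $W(z)$, turns left at the crossing, and runs north along $W'(z')$. Call the concatenation of all these paths the \emph{spine}. It is within distance $o(1)$ of the staircase.

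The spine is self-avoiding. Indeed, each eastward or northward part is monotone in its direction of travel and has thickness $O(K/L)$, while the spine follows each rung for a length at least $4\delta$. So an intersection could only occur near a corner $z$, between the rung just before $z$ and the rung just after it. These meet only if the spine enters $z$ from the east and leaves it to the south. But with the hook $(z,a^-,b^+)$ it leaves to the north, and with the hook $(z,a^+,b^-)$ it enters from the west.

Each right turn of the spine is an end of a stretch that runs along an arm, namely the end nearer to the closed site. Prolong that stretch to the closed site, and call the added segment a chimney, as in Figure~\ref{fig:barrier}. By (G1), (G6) and the choice of rungs, all sites of the spine and the chimneys are sheltered.

Extend the spine by a ray going west from its start and a ray going north from its end. Let $U$ consist of the chimneys and of all sites on or to the right of this doubly infinite path. Consider a site of $U$ in the strip $|x|\le3n/2$. If it is the tip of a chimney, then (P1) holds. If it is any other site of a chimney, or a site where the spine goes straight or turns right, then (P2) holds. If it is a left turn of the spine, or lies strictly to the right of it, then (P3) holds. So $A_n$ occurs.
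\end{proof}

Barriers in the four diagonal directions still have to be joined at four turning points. The structures that do this are rare, but a region of polynomial size contains many of them.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We ignore the rounding of translations to $\eps\bZ^2$, as all inequalities below have room to spare. On the lattice generated by the admissible increments, the translates of $A_n$ have a range of dependence that is bounded uniformly in $n\ge1$ and small $p$. By Lemmas~\ref{lemma:sharp} and~\ref{lemma:barrier}, we can fix $n$ so that (OP) applies to them for all small $p$.

A \emph{wall} is a finite admissible sequence $\zeta^0,\dots,\zeta^k$ at each point of which the translate of $A_n$ occurs. Let $U_i$ be a set that witnesses the $i$th event, cut down to the strip $|x-\zeta_1^i|\le n$. By \eqref{eq:tents}, the sites of $U_i$ along the two cuts belong to $U_{i-1}$ and $U_{i+1}$, when these exist, and those sets are protected there. So, in the strip $\zeta_1^0\le x\le\zeta_1^k$, the \emph{region} $\bigcup_iU_i$ of the wall is protected at each of its sites. In this strip, it contains all sites more than $2sn$ below the polygonal line through the $\zeta^i$, and none more than $2sn$ above it. Walls in the other three diagonal directions are defined by reflection in the axes.

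Let $M=10(1+s)$. Call a point $\zeta$ an \emph{anchor} if the lattice square $(\zeta+Q_{Mn})\cap\eps\bZ^2$ has four closed corner sites and all its boundary sites are sheltered. This square is then protected. Being an anchor is a decreasing event. Since $(1-p)^{1/\eps}=p$, it has probability at least $p^{C_0}$ for a constant $C_0$.

The lattice $\Lambda=2n\bZ\times2\gamma n\bZ$ is symmetric in both axes, and it is contained in the lattice generated by the admissible increments. Let $R\ge p^{-C_0}$. Choose four sets of order $R^2$ points of $\Lambda$, spaced at least $3Mn$ apart, within distance $cR$ of $(-R,0)$, $(0,sR)$, $(R,0)$ and $(0,-sR)$ respectively. Consider quadruples $(\zeta_W,\zeta_N,\zeta_E,\zeta_S)$ with one point from each set. Call such a quadruple \emph{joined} if there are walls, of the appropriate directions, from each of $\zeta_W,\zeta_E$ to each of $\zeta_N,\zeta_S$. If $c$ is small, then by (OP) each quadruple is joined with probability at least $0.96$.

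Let $X$ be the number of quadruples of anchors, and $X'$ the number of these that are not joined. The variable $X$ is a product of four independent binomial variables whose means tend to infinity, so $\bP(X\ge\bE X/2)\to1$. By the Harris inequality, $\bE X'\le0.04\,\bE X$, so $\bP(X'\ge\bE X/2)\le0.08$. Hence there is a joined quadruple of anchors with probability at least $1/2$.

Given such a quadruple, cut the region of each wall down to the strip between its endpoints. Let $U^+$ be the union of the two upper regions and $U^-$ the union of the two lower ones. Let $U$ be the union of $U^+\cap U^-$ and the four anchor squares. The set $U^+\cap U^-$ can fail to be protected only at sites of two kinds. The first kind lies at the end of a strip, within distance $3sn$ of the anchor there. The second kind lies within vertical distance $3sn$ of both the upper and the lower polygonal line. The slopes of these lines have absolute values in $[0.9s,1.1s]$, so a site of the second kind is within horizontal distance $4n$ and vertical distance $8sn$ of $\zeta_W$ or $\zeta_E$. Sites of both kinds thus belong to anchor squares. So $U$ is a protected set, and $0\in U\subset Q_{CR}$.

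The existence of a joined quadruple of anchors depends only on the sites in an annulus $Q_{CR}\setminus Q_{cR}$. Use $\lceil3L\rceil$ values of $R$ in geometric progression, for which these annuli are disjoint. With probability at least $1-2^{-3L}\ge1-p^2$, the origin then lies in a protected set of diameter at most $p^{-C}$. By \eqref{eq:nucleus}, there is a nucleus within this distance of the origin with probability $o(p^2)$. Lemma~\ref{lemma:protected} now gives
\[
p\le\phi(p,q_\lambda)\le p+(2mp)^2+O(p^2).\qedhere
\]
\end{proof}

\section{Reaching the origin}\label{sec:lb}

In this section $0<\lambda<\lambda_c$ and $\beta\le1/200$. We show that every long barrier has to contain a long path of hooks.

A set of sites $U$ is \emph{stable} in a region if each of its sites in that region is not initially occupied, and either is closed or has two opposite neighbors in $U$. The set of sites that are never occupied is stable everywhere.

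Replace each site of $U$ by a square of side $\eps$, and orient the boundary edges of the union so that $U$ is on their right. Where two squares touch only at a vertex, continue by turning right. After the turns are slightly rounded, the edges form disjoint simple curves, closed or doubly infinite, which we call \emph{contours}. No contour separates two neighboring sites of $U$. Nor does any separate two sites outside $U$ that are \emph{$*$-adjacent}, that is, at distance $\eps$. A contour around a single site of $U$ is \emph{trivial}.

Consider a piece of a nontrivial contour in a region where $U$ is stable and (G1) and (G2) apply. List the sites on the right of its edges, and at each left turn insert the site of $U$ that joins the two consecutive ones. This gives a nearest-neighbor \emph{walk} in $U$, whose straight segments are free. A right turn of the contour goes around a site that lacks both a horizontal and a vertical neighbor in $U$. This site must be closed, and we call it a \emph{pin}. There are one or two right turns at a pin, and if there are two they are consecutive. So no site occurs twice in the sequence of pins.

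At a pin with two right turns the walk reverses. At a pin with one right turn, we regard the walk as reversing, moving a distance zero, and turning left. The \emph{heading} $k(u)\in\bZ$ of a pin $u$ is the direction in which the walk arrives at it. It is counted in clockwise quarter turns, continuously along the contour, with north equal to $0$ modulo $4$. If the walk makes $\ell$ left turns between consecutive pins $u$ and $u'$, then
\[
k(u')-k(u)=2-\ell.
\]
Here $\ell\ge1$, since closed sites do not share rows or columns. We call the move from $u$ to $u'$ \emph{rising}, \emph{level} or \emph{falling} according as $\ell=1$, $\ell=2$ or $\ell\ge3$. The first and last segments of a move lie in arms of $u$ and $u'$. The moves between the headings $-1$ and $0$ are therefore as follows, and all rising and level moves are rotations of these.
\begin{itemize}
\item[(M1)] From $-1$ to $0$, the walk goes east and then north. The two pins form a junction.
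\item[(M2)] From $0$ to $0$, it goes south, east and north. The south arms of the pins form a loose chain.
\item[(M3)] From $-1$ to $-1$, it goes east, north and west. The east arms of the pins, taken in reverse order and reflected by $\sigma$, form a loose chain.
\item[(M4)] From $0$ to $-1$, it goes south along an arm, then east and north by less than $1+\delta$ each, and then west along an arm.
\end{itemize}

Tile the lattice by square \emph{boxes} with $\lfloor K/(2\eps)\rfloor$ sites on a side. A box with center $x$ is \emph{good} if, for every set $U$ that is stable in $x+Q_K$, every contour of $U$ that borders a site of the box has diameter less than $K/5$. This event is increasing and depends only on the sites in $x+Q_K$.

\begin{lemma}\label{lemma:good}
A box is good with probability $1-O(L^{-1/3})$.
\end{lemma}

\begin{proof}
Take the box to be centered at the origin, up to rounding. By Lemmas~\ref{lemma:sharp} and~\ref{lemma:coupling}, and a union bound over $O(K)$ translates of $E_{\sqrt K}$, the following holds with probability $1-O(L^{-1/3})$. For each of the four rotations of the configuration, (G1)--(G6) hold, and
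\begin{equation}\label{eq:short}
\text{every path of hooks of junctions with corners in $Q_K$ has diameter at most $3\sqrt K$.}
\end{equation}
Assume this, and suppose that a contour of diameter at least $K/5$ borders the box. Then it has a piece $\Gamma\subset Q_{K/2}$ of diameter at least $K/5$ which is either the whole closed contour or has both ends on $\partial Q_{K/2}$. The total turning of $\Gamma$ is bounded by an absolute constant. Indeed, a simple closed curve turns by $\pm4$ quarter turns, and in the second case $\Gamma$ can be closed up outside $Q_{K/2}$ with boundedly many turns. We will show that $\Gamma$ has diameter $O(\sqrt K)$, a contradiction.

\emph{Step 1: reduction to two headings.} Between any two rising moves there is a falling one. Otherwise, after a rotation, a junction $(v,w)$ is followed by moves (M2) that lead to a pin $u$, possibly $u=w$, and then by a rising move to a new pin $u'$. By (G4), $u$ is $w$ or lies in the window $W$ of the junction, and $u'$ is within distance $K/L$ of $u$. This contradicts (G5). So the successive headings $k_1,\dots,k_r$ on $\Gamma$ satisfy
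\begin{equation}\label{eq:headings}
k_j\le k_i+1\qquad\text{for }i<j.
\end{equation}

Up to a bounded error, the total turning of $\Gamma$ is $k_r-k_1$ minus the number of left turns before the first pin and after the last. So the number of these left turns is bounded, and $k_r\ge k_1-C$. (If there are no pins, then $\Gamma$ has boundedly many turns, and bounded diameter by (G2).) By \eqref{eq:headings}, all headings lie in $[k_r-1,k_1+1]$. Hence every move has boundedly many turns. By (G2), each move and each of the two end pieces of $\Gamma$ has bounded diameter.

The running minimum of the headings takes boundedly many values. On a stretch where it is constant, \eqref{eq:headings} leaves only two consecutive values for the heading. It thus suffices to show that a stretch with headings in $\{-1,0\}$ has diameter $O(\sqrt K)$.

\emph{Step 2: the junctions of such a stretch form a path.} Let $(v,w)$ and $(v',w')$ be successive moves (M1), with corners $z$ and $z'$. Between them there are moves (M2) from $w$ to a pin $u$, one move (M4) from $u$ to a pin $u'$, and moves (M3) from $u'$ to $v'$. Possibly $u=w$ or $u'=v'$. By (G4), the two loose chains run in $W(z)$ and $W'(z')$. By (G6), their steps are less than $1$, so they are chains. By (M4) and (G4), both $z_1'-u_1$ and $u_2'-z_2$ lie in $[-\delta,1+2\delta]$. By (G6) again, both lie in $(0,1)$. Therefore
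\begin{equation}\label{eq:link}
0<z_1'-z_1<a^+(z),\qquad0<z_2'-z_2<b^+(z').
\end{equation}

If the walk leaves the south arm of $w$ at or above $z$, then $a^+(z)$ may be replaced by $a^-(z)$ in \eqref{eq:link}. Likewise, if it joins the east arm of $v$ at or to the west of $z$, then $b^+(z)$ may be replaced by $b^-(z)$ in the preceding instance of \eqref{eq:link}. At least one of these alternatives holds at each corner $z$. For if the first fails, the walk passes straight through $z$ going south, so the east neighbor of $z$ is on the left of the contour and is not in $U$. If the second fails, that same site is on the walk, and so is in $U$. We can thus choose one of the two hooks at each corner so that the chosen hooks form a path.

By \eqref{eq:short}, all corners of the stretch are within distance $3\sqrt K$ of each other. A part of the stretch that contains no move (M1) consists of at most two loose chains and one move (M4). It has diameter $O(\sqrt K)$ by (G4). This completes the proof.
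\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $U$ be the set of sites that are never occupied. A contour of $U$ of diameter at least $K/5$ borders only bad boxes. By Lemma~\ref{lemma:good} and finite range of dependence, $j$ given boxes are all bad with probability at most $L^{-cj}$. Counting $*$-connected paths of bad boxes gives three conclusions for small $p$.
\begin{itemize}
\item Almost surely all contours of $U$ are closed.
\item For a large constant $M$, the probability that some contour surrounds the origin and leaves $Q_{MK}$ is $O(L^{-5})$.
\item With positive probability, a given box belongs to an infinite connected set of good boxes.
\end{itemize}

By the Harris inequality, with positive probability the last event holds and the given box is also fully occupied initially. The occupied $*$-cluster of this box is then infinite, since otherwise its outer boundary would be a contour of diameter at least $K/5$ that borders a good box. By ergodicity, the final configuration almost surely has an infinite occupied $*$-cluster. If $0\in U$, then a lattice path from $0$ to this cluster crosses some contour an odd number of times. That contour surrounds $0$, so the component of $0$ in $U$ is finite. The outer boundary of this component is a clockwise contour $\Gamma$ around the origin. It is trivial only if the origin is closed.

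It remains to bound the probability that $\Gamma$ is nontrivial and lies in $Q_{MK}$. By Lemma~\ref{lemma:coupling}, we may assume (G1), (G2) and (G4) with $K^2$ in place of $K$. The two pins of a rising move are then within distance $O(K/L)$. Call two successive rising moves \emph{linked} if only level moves separate them. Linked moves lie within distance $O(K/L)$ of a common horizontal or vertical line, and they may share a pin. We count configurations of closed sites by their first moment, using that these sites have density $O(L)$ per unit area. A rising move anywhere in $Q_{MK}$ contributes a factor $O(K^4)$. A rising move linked to a given one contributes $O(K^2/L)$ if they share a pin, and $O(K^4/L)$ if they do not.

The changes of heading around $\Gamma$ add up to $4$. Suppose first that there are $j\ge1$ falling moves. Then there are at least $j+4$ rising moves. The falling moves cut the cyclic sequence of pins into $j$ disjoint runs, so there are at least four linked pairs. The first four of them, starting from a falling move, form at most four groups in different runs. Their total contribution is $K^{O(1)}L^{-4}$.

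Suppose now that there is no falling move. Then there are exactly four rising moves, cyclically linked. They lie within distance $O(K/L)$ of the vertices of an axis-parallel rectangle that contains $\Gamma$, and hence the origin. On a grid of mesh $K/L$ there are $O(L)$ choices for each of the four coordinates of this rectangle, and each pin of a rising move then contributes $O(K^2/L)$. The number of these pins is $8$, less one for each side along which a pin is shared. If a pin is shared along a horizontal side, then the rectangle has width $O(K/L)$, and there are only $O(1)$ choices for its two abscissae. This makes up for the loss of at most two pins on the horizontal sides. The same applies to the vertical sides. So the contribution is again $K^{O(1)}L^{-4}$.

Altogether, $1-\phi(p,q_\lambda)\le L^{-4+C\beta}$ for small $p$, with $C$ independent of $\beta$. As $\beta$ is arbitrarily small, this proves the upper bound.

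For the lower bound, with probability at least $cL^{-4}$ there are closed sites within distance $1/(4L)$ of each of the points
\[
(-1,2)/L,\qquad(2,1)/L,\qquad(1,-2)/L,\qquad(-2,-1)/L.
\]
From four such sites draw lattice segments to the south, west, north and east respectively, each ending on the line of the cyclically preceding one. The segments form a pinwheel around the origin, and have total length $O(1/L)$. Given the set of closed sites, all their sites are therefore sheltered with probability at least $c$. In that case the segments, together with the rectangle they enclose, form a protected set. By Lemma~\ref{lemma:protected} and \eqref{eq:nucleus}, $1-\phi(p,q_\lambda)\ge cL^{-4}-O(p)$.
\end{proof}

\end{document}
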